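# Exact entanglement growth in 1D circuits with quenched weak links at finite local dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahum, Ruhman and Huse proposed that entanglement in a chain with a power-law distribution of weak links obeys a deterministic surface growth rule. They derived it for a random circuit with infinite local dimension. We prove the rule at every finite local dimension, including qubits, for the von Neumann entropy and the Rényi entropies of index $1<n\le2$. The rate of a weak link is its gate rate times the mean operator entanglement of one gate, which fixes the limiting distribution of the entropy with no free constant. We also treat a circuit whose disorder lies in the size of Ising couplings. There the von Neumann entropy grows as $(t\ln t)^{1/z_S}$ and the higher Rényi entropies as $t^{1/z_S}$, so their ratio is a fractional power of $\ln t$. For $n<1$ the growth rule fails in this circuit, although $z_S$ is unchanged.

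## I. Introduction

How quickly does a disordered chain become entangled? In one dimension there is no way around a weak bond, so rare weak links can control the answer at all late times.

Nahum, Ruhman and Huse [1] argued that the entropy is as large as two constraints allow: a maximal growth rate at each weak link, and a maximal spatial slope. For rates with density $\sim\Gamma^a$ they obtained $S\sim t^{1/z_S}$ with $z_S=(a+2)/(a+1)$, and a Weibull distribution for $S$. Their derivation uses the surface growth description of a random circuit with local dimension $q\to\infty$ [2]. For qubits they simulated a single link, finding a von Neumann rate larger than the Rényi rates by a logarithm of the coupling.

At finite $q$ less is known. Entangling-rate inequalities [3] give upper bounds. The entanglement membrane theory [4] describes generic dynamics but is not a proof. Ippoliti, Rakovszky and Khemani [5] studied Griffiths circuits numerically, including through the averaged purity. Baldwin, Ehrenberg, Guo and Gorshkov [6] established the operator-spreading exponent of Ref. [1] as an optimal Lieb–Robinson exponent, and asked whether entanglement growth could also be treated rigorously.

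This paper does so for two circuits and finds the exact leading behavior. The obstacle is that the readily computed quantity, the averaged purity, gives the wrong constant for the von Neumann entropy in one circuit and the wrong order of magnitude in the other. We use the purity only to show that the entropy profile cannot drop steeply next to a controlling link. The spins adjacent to such a link then decouple from the opposite half of the chain, and the effect of each gate can be computed.

Several tools are borrowed. The Haar purity recursion is standard [7]. We extend its consequences to other Rényi indices by real interpolation [8], using the simultaneous truncation familiar from matrix product states [9]. Dupuis [10] earlier used interpolation to prove Rényi decoupling bounds.

## II. Entanglement growth

Consider $2L$ sites of dimension $q\ge2$, initially in a product state. Cuts are labeled $x=-L,\dots,L$, with cut $x$ between sites $x$ and $x+1$. Let $S_n(x,t)$ be the Rényi entropy across it, in natural logarithms, so that $S_1$ is the von Neumann entropy. Every index obeys [11]

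$$|S_n(x+1,t)-S_n(x,t)|\le\ln q. \tag{1}$$

A gate on bond $x$ therefore changes only $S_n(x)$, and by at most $2\ln q$.

### A. Random circuit models

The bonds have independent quenched strengths $\kappa_x$, with

$$\Pr(\kappa<u)\simeq \frac{A}{a+1}\,u^{a+1}\quad(u\to0),\qquad a>-1. \tag{2}$$

Gates arrive at independent Poisson times.

* **Haar circuit.** Bond $x$ receives Haar-random gates at rate $\kappa_x\in(0,1]$. This is the model of Ref. [1], now at finite $q$.
* **Ising circuit** ($q=2$). Each bond receives gates $e^{-iJ_x\sigma\otimes\sigma'}$ at rate 1. Here $\sigma,\sigma'$ are Pauli operators along independent uniform axes, redrawn for each gate, and $\kappa_x=\sin^2J_x\in(0,\frac12]$.

Write the operator Schmidt decomposition of a gate as

$$U=\sum_k\sqrt{p_k}\,O_k\otimes O'_k,\qquad \operatorname{Tr}O_k^\dagger O_l=\operatorname{Tr}O_k'^\dagger O'_l=q\,\delta_{kl}. \tag{3}$$

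Define $\Gamma_n(x)$ as the gate rate times the mean Rényi entropy of the distribution $p$, with $\Gamma_n=0$ at the two ends.

For the Haar circuit $\Gamma_n=e_n\kappa$, where $e_n$ is the mean operator entanglement of a Haar gate. Since $\mathbb E\sum p_k^2=2/(q^2+1)$ [12], we have $\ln\frac{q^2+1}{2}\le e_n\le2\ln q$ for $n\le2$.

For the Ising circuit $p=(1-\kappa,\kappa)$, so at small $\kappa$

$$\Gamma_1\simeq\kappa\ln\frac1\kappa,\qquad \Gamma_n\simeq\frac{n}{n-1}\,\kappa\quad(n>1). \tag{4}$$

In this circuit we set $e_n=n/(n-1)$ for $n>1$, and $e_1=\ln t/(a+2)$.

### B. Growth rule and entropy distribution

Define the profile and its length scale by

$$\mathcal S_n(x,t)=\min_y\{\Gamma_n(y)\,t+|x-y|\ln q\}, \tag{5}$$

$$\ell=(e_nt)^\beta,\qquad \beta=\frac{a+1}{a+2}. \tag{6}$$

**Theorem 1.** *Take either circuit, and fix $a>-1$, $1\le n\le2$ and $D<\infty$. The length $L\le\infty$ may depend on $t$. As $t\to\infty$,*

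$$\ell^{-1}\max_{|x|\le D\ell}|S_n(x,t)-\mathcal S_n(x,t)|\to0$$

*in probability. In the infinite chain,*

$$\Pr\big(S_n(0,t)>w\ell\big)\to\exp\left[-\frac{2A\,w^{a+2}}{(a+1)(a+2)\ln q}\right]. \tag{7}$$

The first statement compares the entropy with (5) in the same disorder sample. To deduce the second, note that (2), (4) and (6) give $\Pr(\Gamma_n\le u\ell/t)\simeq Au^{a+1}/[(a+1)\ell]$. By independence,

$$-\ln\Pr(\mathcal S_n>w\ell)\to\frac{A}{a+1}\int dy\,(w-|y|\ln q)_+^{a+1},$$

which is (7).

In the Ising circuit, $S_1/S_n$ is thus of order $(\ln t)^\beta$ for $1<n\le 2$. Reference [1] suggested that rates of the form (4) would produce a ratio of order $\ln t$. The true ratio is smaller because the two entropies are controlled by different links.

## III. Growth across many weak links

Here we derive Theorem 1 from two estimates, which are proved in Secs. IV and V. Throughout, $t$ is the large final time and $C$ denotes constants independent of $t$.

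We may assume $L\le t^2$. The entropy depends only on gates in the backward light cone of the cut, and this cone has width $O(t)$ with probability tending to one.

### A. Reduction to a fixed sample

Let $\ell=t^{1-\nu+o(1)}$ with $0<\nu<1$, and put

$$\Lambda=e^{\sqrt{\ln t}},\qquad \kappa_*=\ell(\ln t)^3/t.$$

The number $\Lambda$ exceeds every power of $\ln t$ and is smaller than every power of $t$.

Let $W$ consist of the two ends and all bonds with $\kappa<\kappa_*$. Call $i\in W$ *central* if it is not an end and $|i|<\ell\ln t$. A sample is *regular* if, for a fixed $K$, each central link $i$ satisfies:

* (R1) Every other element of $W$ is at distance at least $\ell\Lambda^{-1/2}$.
* (R2) $\kappa_i\ge1/t$, and $\kappa_y\ge\Lambda^{-K}$ for $0<|y-i|\le\Lambda^3$.

**Proposition 2.** *Let $1\le n\le2$. For any sequence of regular samples, and cuts with $|x|\le D\ell$ and $\mathcal S_n(x,t)\le D\ell$, we have $[S_n(x,t)-\mathcal S_n(x,t)]/\ell\to0$ in probability over the gates.*

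This implies Theorem 1. With $\ell$ given by (6), the expected number of central links is at most a power of $\ln t$. Taking $K=4/(a+1)$, the expected number of violations of (R1) and (R2) is then at most $(\ln t)^C(\Lambda^{-1/2}+\Lambda^{-1}+t^{\beta-a-1})\to0$. The computation after (7) shows that $\mathcal S_n/\ell$ is bounded in probability. Finally, (1) upgrades convergence at finitely many cuts to uniform convergence.

### B. Two estimates

We work with an auxiliary index $\alpha=1+\epsilon$ and a tolerance $\eta$:

* For $n>1$, take $\alpha=n$ and $\eta=1/\Lambda$.
* For $n=1$, take $\epsilon=(\ln t)^{-2}$ and $\eta=(\ln t)^{-1/3}$.

Write $S=S_\alpha$ and $\Gamma_i=\Gamma_n(i)$. In both circuits $\kappa_i\le C\Gamma_i$. The remaining parameters are

$$\begin{gathered}h=\Big(1-\frac1{\ln t}\Big)\ln q,\qquad h'=\Big(1-\frac2{\ln t}\Big)\ln q,\qquad v=\frac{\kappa_*}{40\ln t},\\ \lambda=\Lambda^{-3/2},\qquad\Delta=\Lambda^2,\qquad R=\lfloor\Lambda^3\rfloor,\qquad g=\Lambda^{K+3}.\end{gathered} \tag{8}$$

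Choose a time step $\tau\in[g\Lambda^2,2g\Lambda^2]$ with $t/\tau$ an integer. In this section the times $s,s'\le t$ are multiples of $\tau$, and $\mathbb E_s$ is the expectation given the history up to $s$.

The first estimate says that only weak links can hold the entropy down.

**Lemma 3.** *With probability $1-o(1)$, for all $x$ and $s$,*

$$S(x,s)\ge\min\Big\{vs,\ \min_{j\in W,\ s'\le s}\big[S(j,s')+h|x-j|+v(s-s')\big]\Big\}-\Delta. \tag{9}$$

The second gives the growth rate at a link. Call $i$ *exposed* at time $s$ if

$$S(y,s)\ge S(i,s)-2\Delta-h(|y-i|-R)_+\quad\text{for all }y. \tag{10}$$

**Lemma 4.** *For every bond $i$ and $s'\le s$,*

$$\mathbb E_{s'}\,e^{\pm\epsilon[S(i,s)-S(i,s')]}\le e^{C\kappa_i(s-s')}. \tag{11}$$

*If $i$ is central and exposed at time $s$, then $X=S(i,s+\tau)-S(i,s)$ obeys*

$$\mathbb E_se^{-\lambda X}\le e^{-\lambda(1-\eta)\Gamma_i\tau},\qquad \mathbb E_se^{\lambda X}\le e^{\lambda(1+\eta)\Gamma_i\tau}, \tag{12}$$

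*where the second inequality is asserted only for $n>1$.*

### C. Lower bound

Let $\tilde\Gamma_j=\Gamma_j$ on central links and $\tilde\Gamma_j=0$ on the rest of $W$. We compare $S$ with

$$f(x,s)=\min\Big\{vs,\ \min_{j\in W}\big[(1-\eta)\tilde\Gamma_js+h'|x-j|\big]\Big\}. \tag{13}$$

This function is $h'$-Lipschitz in $x$, concave in $s$, and zero at $s=0$. Hence $\partial_sf\le v$ everywhere, and $\partial_sf\le(1-\eta)\Gamma_i$ at a central link $i$.

Let $T$ be the first time at which (9) fails or $S(j,s)<f(j,s)-\Delta$ for some $j\in W$. Only central links can cause the latter, since $f$ vanishes on the others.

We claim that a central link $i$ is exposed at $s<T$ whenever

$$\begin{aligned}S(i,s)&\le f(i,s)+\ell\Lambda^{-3/4},\\ S(i,s)&\le S(i,s')+v(s-s')+\Delta\quad\text{for all }s'\le s.\end{aligned} \tag{14}$$

To check this, apply (9) at a cut $y$. By the second condition, the term $vs$ and the terms with $j=i$ are at least $S(i,s)-\Delta$. A term with $j\ne i$ is at least

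$$f(j,s)-\Delta+h|y-j|\ \ge\ f(i,s)-\Delta+(h-h')|i-j|-h|y-i|.$$

By (R1), $(h-h')|i-j|\ge\ell\Lambda^{-3/4}+hR$. The first condition now gives (10).

Consider the deficit $d_i(s)=f(i,s)-S(i,s)$. If $s<T$ and $d_i(s)\ge0$, both conditions (14) hold. The second holds because $f(i,s)\le f(i,s')+v(s-s')$ and $d_i(s')\le\Delta$. By (12), $e^{\lambda d_i}$ is therefore a supermartingale while $s<T$ and $d_i\ge0$.

Suppose $d_i(T)>\Delta$, and consider the last earlier time at which $d_i\le0$. One of two things happened:

* The next step raised $d_i$ by more than $\Delta/2$. For a given starting time, (11) bounds this probability by $Ce^{-\epsilon\Delta/4}$.
* The supermartingale subsequently grew by a factor $e^{\lambda\Delta/2}$. For a given starting time this has probability at most $e^{-\sqrt\Lambda/2}$.

A union bound over links and starting times, together with Lemma 3, shows that $T>t$ with probability $1-o(1)$. On that event (9) gives $S(x,t)\ge f(x,t)-2\Delta$.

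For the cuts in Proposition 2, both $vt$ and the distance to any element of $W$ with $|j|\ge\ell\ln t$ greatly exceed $\ell$. Thus $f(x,t)\ge(1-o(1))\mathcal S_n(x,t)$. Since $S_n\ge S$, the lower bound follows.

### D. Upper bound for $n>1$

Let $i$ minimize $\Gamma_n(y)t+h'|x-y|$ over $y$. By (1) it suffices to show $S(i,t)\le\Gamma_it+o(\ell)$, which is trivial if $i$ is an end.

Otherwise $|i|=O(\ell)$ and $\kappa_i\le C\Gamma_i=O(\ell/t)$. So $i$ is central and $\kappa_i\ll v$. By (11) and Markov's inequality, the second condition in (14) holds at all times with probability $1-o(1)$.

Minimality gives $\Gamma_it\le\Gamma_jt+h'|i-j|$ for every $j$, and hence $f(i,s)=(1-\eta)\Gamma_is$. Since $\eta=1/\Lambda$, the first condition in (14) holds as long as $S(i,s)\le(1+\eta)\Gamma_is+\Delta$.

Stop the process when this inequality fails, when the second condition fails, or at $T$. Until then $\exp\lambda[S(i,s)-(1+\eta)\Gamma_is]$ is a supermartingale, by (12). The probability of stopping for the first reason is at most $e^{-\lambda\Delta}$. This proves the upper bound.

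### E. Upper bound for $n=1$

On average, a gate increases $S_1$ by at most the Shannon entropy $H(p)$. To see this, let $\rho$ be the density matrix to the right of the bond.

For an Ising gate, averaging over the sign of $\sigma$ sends $\rho$ to $(1-\kappa)\rho+\kappa\sigma'\rho\sigma'$. This has entropy at most $S_1(\rho)+H(p)$, and concavity gives the claim.

For a Haar gate, we may precede it by independent Haar rotations on its two sites. Averaging the left rotation gives $\sum_kp_kO'_k\rho O_k'^\dagger$, with $\rho$ now including the right rotation. By subadditivity applied to a purification, the entropy of this state is at most $S_1(\rho)$ plus the entropy of the matrix $\sqrt{p_kp_l}\operatorname{Tr}O'_k\rho O_l'^\dagger$. The right rotation averages that matrix to $\operatorname{diag}(p)$, and concavity again gives the claim.

With (1), this shows that in every sample

$$\mathbb E\,S_1(x,t)\le\mathcal S_1(x,t). \tag{15}$$

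The lower bound and $S_1\ge0$ give $\mathbb E(\mathcal S_1-S_1)_+=o(\ell)$. Then (15) gives $\mathbb E(S_1-\mathcal S_1)_+=o(\ell)$, completing Proposition 2.

## IV. Bounding entanglement away from weak links

For a vector $\phi$, not necessarily normalized, let $\|\phi\|_{x,p}$ be the $p$-norm of its Schmidt coefficients at cut $x$. Its purity is $P_x=\|\phi\|_{x,4}^4$, and adjacent purities differ by at most a factor $q$.

### A. Purity dynamics

Evolve an arbitrary $\phi$ and put $u_x(s)=\mathbb EP_x$. We claim that for either choice of sign

$$\dot u_x\le r_x\,[\,b_1u_{x\pm1}+b_2u_{x\mp1}-u_x\,],\qquad b_1=q^{-1}-q^{-3},\quad b_2=q^{-1}, \tag{16}$$

where $\kappa_x\le r_x\le4\kappa_x$.

A Haar gate gives the mean purity $\frac{q}{q^2+1}(P_{x-1}+P_{x+1})$ [7]. This implies (16) with $r_x=\kappa_x$, because $P_{x\mp1}\ge q^{-2}P_{x\pm1}$.

For an Ising gate, let $\mathsf F_1,\mathsf F_2$ swap two replicas of its first and second site. Each swap equals $\frac12(1+\sum_\mu\sigma^\mu\otimes\sigma^\mu)$. The gate multiplies the two transverse Pauli operators by $\cos 2J$ and adds a two-site term of amplitude $\sin 2J$. Averaging over the axes gives

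$$\mathsf F_1\mapsto\mathsf F_1-\tfrac89\sin^2 2J\,\big[\mathsf F_1-\tfrac12(1+\mathsf F_1\mathsf F_2)+\tfrac14\mathsf F_2\big].$$

The last term contributes the purity of the sites $\le x-1$ together with site $x+1$. This is at least $\frac12P_{x\pm1}$, so (16) holds with $r_x=\frac89\sin^22J_x$.

The off-diagonal coefficients in (16) are nonnegative, so $u$ stays below any supersolution that dominates it initially and on the boundary. Fix $x$ and consider

$$F_y=\exp\Big(h\sqrt{(y-x)^2+y_0^2}\Big),\qquad y_0=8\ln q\ln t.$$

The convex function $b_1e^\gamma+b_2e^{-\gamma}$ is at most $7/8$ at $\gamma=0$ and equals 1 at $\gamma=\ln q$. It is therefore at most $1-1/(8\ln t)$ on $[0,h]$. The second derivative of $\ln F$ is at most $1/(8\ln t)$. Assigning $b_1$ to the neighbor farther from $x$, we get

$$b_1F_{y\pm1}+b_2F_{y\mp1}\le\Big(1-\frac1{20\ln t}\Big)F_y.$$

Also $F_y\ge e^{h|x-y|}$ and $F_x\le t^C$. Comparison with a multiple of $F$ gives

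$$u_x(s)\le t^C\max_ye^{-h|x-y|}u_y(0). \tag{17}$$

This remains true if some bonds are switched off.

A sharper bound uses $W$ as a boundary. On $W$, (16) gives $\dot u_y\le4\kappa_*u_y$. Off $W$, the function $F_ye^{2v(s-s')}$ is a supersolution in $s'\in[0,s]$. Hence

$$u_x(s)\le t^C\max_ye^{-\omega_y}u_y(0),\qquad \omega_y=h|x-y|+\begin{cases}2vs,&y\notin W,\\-4\kappa_*s,&y\in W.\end{cases} \tag{18}$$

### B. From the purity to other indices

Put $\theta=2\epsilon/\alpha\in[\epsilon,1]$. Given any real numbers $\omega_y$, define the norms

$$N_\alpha(\phi)=\max_ye^{-\theta\omega_y/4}\|\phi\|_{y,2\alpha},\qquad N_2(\phi)=\max_ye^{-\omega_y/4}\|\phi\|_{y,4}.$$

For a normalized state, $\|\phi\|_{y,2\alpha}=e^{-\theta S(y)/4}$, so

$$N_\alpha(\phi)=\exp\Big(-\frac\theta4\min_y[S(y)+\omega_y]\Big). \tag{19}$$

**Lemma 5.** *Every $\phi$ has a decomposition $\phi=\sum_j\phi_j$ with*

$$\sum_j\|\phi_j\|^{1-\theta}N_2(\phi_j)^\theta\le Ct^4N_\alpha(\phi). \tag{20}$$

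*Proof.* Scale $\phi$ so that $N_\alpha(\phi)=1$. Its Schmidt coefficients $\chi$ at cut $y$ then obey $\sum\chi^{2\alpha}\le e^{\epsilon\omega_y}$.

For $\mu>0$, let $\Pi_y$ and $\Pi'_y$ project onto the left and right Schmidt vectors with $\chi\le\mu e^{\omega_y/2}$. Then $\Pi_y\phi=\Pi'_y\phi$, and

$$\|\phi-\Pi_y\phi\|\le\mu^{-\epsilon},\qquad e^{-\omega_y/4}\|\Pi_y\phi\|_{y,4}\le\mu^{(1-\epsilon)/2}.$$

Set $\phi^\mu=\Pi_{-L}\cdots\Pi_L\phi$. Telescoping gives $\|\phi-\phi^\mu\|\le(2L+1)\mu^{-\epsilon}$. Since $\Pi_y$ commutes with $\Pi'_z$ for $y<z$, for every $y$ we also have

$$\phi^\mu=(\Pi_{-L}\cdots\Pi_{y-1})(\Pi'_L\cdots\Pi'_{y+1})\,\Pi_y\phi.$$

The bracketed factors are contractions on opposite sides of cut $y$. Thus $N_2(\phi^\mu)\le\mu^{(1-\epsilon)/2}$.

Put $\mu_j=2^j\|\phi\|^{-1/\epsilon}$, $\phi_0=\phi^{\mu_0}$ and $\phi_j=\phi^{\mu_j}-\phi^{\mu_{j-1}}$. Because $\epsilon(1-\theta)=\theta(1-\epsilon)/2$, the powers of $\mu_j$ cancel, and each term of (20) is $O(L)$.

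The sum terminates once $\mu_j\ge\|\phi\|\max_ye^{-\omega_y/2}$. Hölder's inequality gives $\|\phi\|\le q^{L\epsilon/2\alpha}e^{\theta\omega_y/4}$ for every $y$, so this happens by the time $2^j\ge q^{L/2}$. There are $O(L)$ terms, and $L\le t^2$. ∎

### C. Proof of Lemma 3

Let $V$ be the evolution over a time $\tau_*$, a multiple of $\tau$ with $\Lambda\le\kappa_*\tau_*\le2\Lambda$. Take $\omega_y$ from (18) at $s=\tau_*$. Hölder's inequality gives

$$\|V\phi_j\|_{x,2\alpha}\le\|\phi_j\|^{1-\theta}\|V\phi_j\|_{x,4}^\theta.$$

With (18), Jensen's inequality and (20), we obtain $\mathbb E\|V\phi\|_{x,2\alpha}\le t^CN_\alpha(\phi)$.

Apply Markov's inequality at level $t^{-5}$ and use (19). With probability $1-o(1)$, for all $x$ and all grid times $s\ge\tau_*$,

$$S(x,s)\ge\min_y[S(y,s-\tau_*)+\omega_y]-C(\ln t)^3.$$

The error is smaller than $v\tau_*$. Iterate backward until the minimizing cut lies in $W$ or the time falls below $\tau_*$. Each step ending outside $W$ gains at least $v\tau_*$, and the final step loses $O(\Lambda)\ll\Delta$. This is (9). ∎

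## V. Entangling across a weak link

We now prove Lemma 4. Shift the link to $i=0$ and the start of the step to time 0. View the state as a matrix $\Phi$ whose rows and columns label the left and right halves. Scale it so that the Schatten norm $\|\Phi\|_{2\alpha}$ equals 1.

Work in the interaction picture of the circuit with the link switched off. A link gate at time $s$ then acts as

$$\Phi\mapsto\sum_k\sqrt{p_k}\,O_k(s)\,\Phi\,O'_k(s)^T.$$

If $\Psi$ is the final matrix, then $X=-\epsilon^{-1}\ln Z(\Psi)$, where $Z(\Psi)=\|\Psi\|_{2\alpha}^{2\alpha}$. Call a link gate *late* if $s\ge g$.

### A. Decoupling

Suppose the link is central and exposed. Let $O$ be a traceless operator of bounded norm on site 0. We show that

$$\mathbb E\|\Phi^\dagger O(s)\Phi\|_\alpha\le e^{-\Lambda}\qquad(s\ge g). \tag{21}$$

By reflection, the same holds for $\Phi O'(s)^T\Phi^\dagger$ with $O'$ traceless on site 1.

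Take $\omega_y=h(|y|-R)_+$, and first let $\phi$ be arbitrary. By (17), $u_y(s)\le M:=t^CN_2(\phi)^4$ for $|y|\le R$. With the link off, $u_0$ is constant.

Since $b_1q+b_2/q=1$, the difference $\hat u_y=u_y-q^{-|y|}u_0$ obeys (16) on $-R<y<0$, with $b_1$ multiplying $\hat u_{y+1}$. It vanishes at $y=0$. We have $b_1+b_2\le\frac78$ and $\frac23b_1+\frac32b_2\le1$. By (R2), comparison therefore gives

$$\hat u_y(s)\le M\big[e^{-\Lambda^{-K}s/8}+(3/2)^{|y|-R}\big].$$

In particular $\hat u_{-1}(s)\le3Me^{-R/8}$ for $s\ge g$.

Let $\rho$ be the reduced matrix of the right half, and $\tilde\rho$ that of the right half together with site 0. Then

$$P_{-1}-P_0/q=\|\tilde\rho-q^{-1}\mathbb 1\otimes\rho\|_2^2.$$

Since $O$ is traceless, Cauchy–Schwarz gives $\mathbb E\|\Phi^\dagger O(s)\Phi\|_2^2\le C\hat u_{-1}(s)$. Polarizing, for any two vectors,

$$\mathbb E\|\Phi_k^\dagger O(s)\Phi_j\|_2\le t^Ce^{-R/16}N_2(\phi_j)N_2(\phi_k).$$

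The trace norm of the same matrix is at most $C\|\phi_j\|\|\phi_k\|$. Using $\|\cdot\|_\alpha\le\|\cdot\|_1^{1-\theta}\|\cdot\|_2^\theta$ and Lemma 5,

$$\mathbb E\|\Phi^\dagger O(s)\Phi\|_\alpha\le t^Ce^{-\theta R/16}N_\alpha(\phi)^2.$$

Exposure means $N_\alpha(\phi)^2\le e^{\theta\Delta}$. Since $R\gg\Delta$ and $\theta R\gg\Lambda$, (21) follows.

We combine this with an elementary inequality for matrices $Y_k$:

$$\Big|\,\big\|\sum_kY_k\big\|_{2\alpha}^2-\Big(\sum_kZ(Y_k)\Big)^{1/\alpha}\Big|\le\sum_{k\ne l}\big(\|Y_k^\dagger Y_l\|_\alpha+\|Y_kY_l^\dagger\|_\alpha\big). \tag{22}$$

To prove it, drop the terms $k\ne l$ from $\sum_{kl}Y_k^\dagger Y_l$. What remains has the same nonzero spectrum as the block matrix $[Y_kY_l^\dagger]$. Now drop the off-diagonal blocks. The triangle inequality bounds both errors.

Our next aim is to show, for an exposed central link, that

$$\begin{aligned}\mathbb EX&=\Gamma_i\tau\,[1+O(\Lambda^{-2})]&&(n>1),\\ \mathbb EX&\ge\Gamma_i\tau\,[1-O((\ln t)^{-1/2})]&&(n=1).\end{aligned} \tag{23}$$

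We use repeatedly that $1/t\le\kappa\le t^{-\nu+o(1)}$ and $\tau=t^{o(1)}$.

### B. Haar gates

Each gate changes $S$ by at most $2\ln q$, which gives (11).

Suppose the step contains exactly one link gate, and that it is late. Set $Y_k=\sqrt{p_k}\,O_k(s)\Phi O'_k(s)^T$. The operators $O_k^\dagger O_l-\delta_{kl}$ and $O_k'^\dagger O'_l-\delta_{kl}$ are traceless and bounded.

By (21), the right side of (22) has mean $O(e^{-\Lambda})$. Applying (21) on the left and then on the right also gives $\|Y_k\|_{2\alpha}^2=p_k$, with mean error $O(e^{-\Lambda})$. Hence $X$ equals the Rényi entropy $S_\alpha(p)$, with mean error $O(e^{-\Lambda}/\epsilon)$.

All other cases contribute $O(\kappa g+\kappa^2\tau^2)$ to $\mathbb EX$. Therefore $\mathbb EX=\kappa\tau[e_\alpha+O(\Lambda^{-2})]$. Since $p$ has at most $q^2$ entries, $e_\alpha\ge e_1-C\epsilon$, and (23) follows.

### C. Ising gates

Unlabeled norms in this subsection are $\|\cdot\|_{2\alpha}$. We use the Ball–Carlen–Lieb inequality [13]:

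$$\big[\tfrac12Z(\Psi+Y)+\tfrac12Z(\Psi-Y)\big]^{1/\alpha}\le\|\Psi\|^2+(2\alpha-1)\|Y\|^2. \tag{24}$$

With convexity, it gives $0\le Z(\Psi+Y)-Z(\Psi)-Z'(\Psi)Y\le C\|Y\|^2$ on bounded sets. Thus $Z'$ is Lipschitz there, uniformly in the dimension and in $\alpha\in(1,2]$.

Reversing an axis does not change its distribution. We may therefore write gate $j$ as $\sqrt{1-\kappa}-i\xi_j\sqrt\kappa\,\sigma_j\otimes\sigma'_j$, with independent uniform signs $\xi_j$.

For one gate acting on any $\Phi$, we get $|Z-1|\le C\sqrt\kappa$ and $|\mathbb E_\xi Z-1|\le C\kappa$. Also $Z\ge1/4$. Hence $\mathbb E_\xi Z^{\pm1}\le1+C\kappa$, which proves (11).

Now let the step contain $m$ link gates, of which $m_0$ are not late. The event $m>2\tau$ contributes less than any power of $1/t$ to $\mathbb EX$, so assume $m\le2\tau$. Put $\Phi_j=-i\sigma_j\Phi\sigma_j'^T$ in the interaction picture, so that $\|\Phi_j\|=1$. Expanding the gates,

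$$\Psi=(1-\kappa)^{m/2}\Phi+\sqrt\kappa\sum_j\xi_j\Phi_j+\Psi_2+O(\kappa^{3/2}m^3).$$

Here $\Psi_2$ collects the terms with two distinct signs, and has norm at most $\kappa m^2$. We evaluate $\mathbb E_\xi Z(\Psi)$ in three steps.

1. Since $\mathbb E_\xi\Psi_2=0$ and $Z'$ is Lipschitz, dropping the last two terms changes the mean by $O(\kappa^{3/2}m^3)$.
2. Dropping the $m_0$ early terms, one sign at a time, changes it by $O(\kappa m_0)$.
3. Let $Y=\sqrt\kappa\sum_{\rm late}\xi_j\Phi_j$ and $\delta=\sum_{\rm late}(\|\Phi^\dagger\Phi_j\|_\alpha+\|\Phi_j\Phi^\dagger\|_\alpha)$. By (22), what remains has $Z=(1-\kappa)^{\alpha m}+Z(Y)+O(\delta)$. By (21), $\mathbb E\delta\le4\tau e^{-\Lambda}$.

To pass from $Z$ to $\ln Z$, note that

$$|Z'(\Phi)\Phi_j|=2\alpha\,\big|\operatorname{Re}\operatorname{Tr}(\Phi^\dagger\Phi)^\epsilon\Phi^\dagger\Phi_j\big|\le4\|\Phi^\dagger\Phi_j\|_\alpha.$$

Hence $\mathbb E_\xi(Z(\Psi)-1)^2=O(\kappa m_0+\delta+\kappa^2m^4)$. Combining these estimates,

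$$\epsilon\,\mathbb E_\xi X=\alpha\kappa m-\mathbb E_\xi Z(Y)+O(\kappa m_0+\delta+\kappa^{3/2}m^3). \tag{25}$$

Iterating (24), with Minkowski's inequality, gives

$$0\le\mathbb E_\xi Z(Y)\le[(1+2\epsilon)\kappa m]^\alpha.$$

The Poisson variables $m$ and $m_0$ have means $\tau$ and $g$. The error in (25) therefore averages to $O(\kappa\tau\Lambda^{-2})$.

For fixed $n>1$, the term $Z(Y)$ is negligible and $\mathbb EX\simeq\frac n{n-1}\kappa\tau$. The corrections to this and to (4), apart from the error just estimated, are smaller by a power of $t$.

For $\epsilon=(\ln t)^{-2}$, the two leading terms nearly cancel:

$$\alpha\kappa m-[(1+2\epsilon)\kappa m]^\alpha\ge\epsilon\kappa m\Big[\ln\frac1{\kappa\tau}-C\Big].$$

Since $\ln\tau=O(\sqrt{\ln t})$ and $\Gamma_1=\kappa\ln(1/\kappa)+O(\kappa)$, this proves (23) in both cases.

### D. Exponential moments

For either circuit, the power series of the exponential gives

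$$e^{\pm\lambda X}\le1\pm\lambda X+(\lambda/\epsilon)^2(2\cosh\epsilon X-2).$$

By (11), the last term has mean at most $C(\lambda/\epsilon)^2\kappa\tau=o(\lambda\eta\Gamma_i\tau)$. Together with (23), this proves (12). Lemma 4, and hence Theorem 1, are established. ∎

### E. A single weak link

Proposition 2 also applies to a uniform infinite chain with one bond of strength $\kappa=t^{-\nu}$, where $0<\nu<1$. Taking $\ell=\Gamma_nt$ gives $S_n(0,t)/(\Gamma_nt)\to1$ in probability for $1\le n\le2$.

In the Ising circuit this extends to every fixed $n>1$. The function $G(n)=\ln\operatorname{Tr}\rho^n$ is convex, and equals $-n\kappa t(1+o(1))$ at $n=\frac32$ and $n=2$. For $n>2$, convexity gives the matching lower bound, and $G(n)\le\frac n2G(2)$ gives the upper bound.

The rates are thus $2J^2\ln(1/J)$ and $\frac n{n-1}J^2$. These are the forms fitted numerically for a Floquet chain in Ref. [1]. The factor $n/(n-1)$ also appears for weakly coupled SYK chains [14].

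## VI. Other Rényi indices and exponent summary

Consider the infinite chain. For $n>2$, the inequalities $S_2/2\le S_n\le S_2$ show that $S_n$ is of order $t^\beta$.

For $n<1$ in the Haar circuit, $S_1\le S_n\le\min_y(2m_y+|x-y|)\ln q$, where $m_y$ counts the gates on bond $y$. The order is again $t^\beta$.

For $0<n<1$ in the Ising circuit, $\Gamma_n\simeq\kappa^n/(1-n)$. The rule (5) would then predict $t^{(a+1)/(a+1+n)}$, a larger power of $t$. This prediction is false.

**Proposition 6.** *In the Ising circuit with $0<n<1$, $S_n(0,t)\le Ct^\beta\ln t$ with probability tending to one.*

*Proof.* Let $k=\lceil(4/n)\ln t\rceil$. Bonds with $\kappa\le t^{\beta-1}$ have density of order $t^{-\beta}$. With high probability, $k$ of them lie within distance $d=Ct^\beta\ln t$ of the origin, and each receives at most $2t$ gates. Condition on this.

Expand each of their gates into its identity term and its $\sigma\otimes\sigma'$ term. Let $\psi_M$ be the part of the final state $\psi$ in which all $k$ bonds have more than $M$ factors of the second kind. The random signs make different terms orthogonal on average. A binomial tail bound then gives

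$$\mathbb E\|\psi_M\|^2\le(2et^\beta/M)^{kM}\le e^{-kM}\qquad\text{for }M\ge M_0=\lceil2e^2t^\beta\rceil.$$

Split $\psi-\psi_M$ according to the first bond having at most $M$ such factors, and the pattern on that bond. Each piece is a product state across that bond. The Schmidt rank of $\psi-\psi_M$ at the origin is therefore at most $Q_M=k\,2^d(2t+1)^M$.

The eigenvalues of $\rho$ beyond the largest $Q_M$ thus sum to at most $\|\psi_M\|^2$. By concavity,

$$\mathbb E\operatorname{Tr}\rho^n\le Q_{M_0}^{1-n}+\sum_{M\ge M_0}Q_{M+1}^{1-n}e^{-nkM}\le2Q_{M_0}^{1-n}.$$

Since $\ln Q_{M_0}=O(t^\beta\ln t)$, Markov's inequality finishes the proof. ∎

A related failure of minimal-cut formulas below $n=1$ has been discussed in holography [15]. The table collects our results, with orders understood in probability.

| Index | Haar circuit | Ising circuit |
|---|---|---|
| $0<n<1$ | order $t^\beta$ | between orders $(t\ln t)^\beta$ and $t^\beta\ln t$ |
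| $n=1$ | law (7), $\ell=(e_1t)^\beta$ | law (7), $\ell=[t\ln t/(a+2)]^\beta$ |
| $1<n\le2$ | law (7), $\ell=(e_nt)^\beta$ | law (7), $\ell=[nt/(n-1)]^\beta$ |
| $n>2$ | order $t^\beta$ | order $t^\beta$ |

In every case $z_S=1/\beta=(a+2)/(a+1)$.

## VII. Summary

For $1\le n\le2$, the surface growth rule holds at leading order, sample by sample, in circuits of finite local dimension and for every $a>-1$. Its rates are given by the operator Schmidt spectrum of a single gate. Weak Ising couplings separate the von Neumann entropy from the higher Rényi entropies by a factor $(\ln t)^{1/z_S}$, and they invalidate the rule for $n<1$.

We have not determined the limit laws for $n>2$ or $n<1$. The proofs also rely on randomness in time, so the corresponding statements for time-independent Hamiltonians and Floquet chains remain open.
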